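\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lK}{\underline{\K}}
\newcommand{\uK}{\overline{\K}}
\newcommand{\lI}{\underline{I}}
\newcommand{\uI}{\overline{I}}
\newcommand{\lk}{\underline{\kappa}}
\newcommand{\uk}{\overline{\kappa}}
\newcommand{\eps}{\epsilon}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem_star}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Complexity of random orbits without compactness]{Complexity of random orbits without compactness: the exact condition and the full range of values}
\author{Claude}
\date{Autonomous unpublished manuscript}

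\begin{document}

\begin{abstract}
Galatolo, Hoyrup and Rojas proved that, in a computable ergodic system on a compact space, the upper orbit complexity of every Martin-L\"of random point equals the entropy. We determine the spaces on which this is true. On an atomless computable probability space, it holds for all ergodic endomorphisms if and only if the $\eps$-entropy of the measure is finite for every $\eps>0$. Under this condition we also prove: (i) that at each fixed rational precision the complexity per step of every random orbit converges to a rate-distortion function, (ii) that the lower and upper complexities of random orbits coincide even without ergodicity. When the condition fails, we find all the values that the two complexities take among the computably isomorphic copies of any given aperiodic ergodic system of finite computable entropy.
\end{abstract}
\maketitle

\tableofcontents

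\section{Introduction}

The entropy of a dynamical system is an average over all its orbits, while Kolmogorov complexity can be attached to a single one. Let $\K_n(x,T,\eps)$ be the length of a shortest program listing the first $n$ iterates of $x$ with precision $\eps$. Its lower and upper linear growth rates increase, as $\eps\to0$, to the \emph{orbit complexities} $\lK(x,T)$ and $\uK(x,T)$. For a continuous map of a compact space, Brudno \cite{Bru83} and White \cite{Whi93} showed that both equal the Kolmogorov-Sina\"i entropy $h_\mu(T)$ almost everywhere, for every ergodic measure $\mu$.

Algorithmic randomness allows one to say at which points this happens. V'yugin \cite{Vyu98} treated the upper complexity of Martin-L\"of random sequences over a finite alphabet, and his result was carried over to metric spaces in \cite{GHR10}:

\begin{theorem_star}[Galatolo, Hoyrup, Rojas]
If $T$ is an ergodic endomorphism of a \emph{compact} computable probability space $(X,\mu)$, then $\uK(x,T)=h_\mu(T)$ for every $\mu$-random point $x$.
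\end{theorem_star}

The lower complexity of random sequences over a finite alphabet was later settled by the results of Hochman \cite{Hoc09} and Hoyrup \cite{Hoy12}.

Orbit complexity makes sense on every computable metric space \cite{Gal00}, so one may ask whether compactness is needed. The Shannon counterparts of the theorem suggest that some hypothesis must remain. Pitskel' \cite{Pit71} showed that, for the Shannon-McMillan-Breiman theorem with a countable partition, finite entropy of the partition is close to being necessary. Lian and Zhang \cite{LZ26} study the Brin-Katok formula \cite{BK83} on non-compact spaces, and construct a diffeomorphism of a complete manifold with finite entropy and infinite upper local entropy.

Our main result identifies the hypothesis. It involves only the metric and the measure.

\begin{theorem_star}[\ref{main}]
For an atomless computable probability space $(X,\mu)$, the following are equivalent:
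\begin{enumerate}
\item $\int-\log\mu(B(x,\eps))\,d\mu(x)<\infty$ for every $\eps>0$,
\item $\uK(x,T)=h_\mu(T)$ for every ergodic endomorphism $T$ and every random $x$,
\item $\lK(x,T)=\uK(x,T)$ for every endomorphism $T$, ergodic or not, and every random $x$.
\end{enumerate}
\end{theorem_star}

Condition (1) says that the $\eps$-entropy of $\mu$, in the sense of Posner, Rodemich and Rumsey \cite{PRR67}, is finite at all scales. It holds on compact spaces, and on $\R^d$ as soon as $\int\log(2+|x|)\,d\mu<\infty$. Under this condition the complexity can be computed before letting $\eps$ tend to $0$, which sharpens the theorem of \cite{GHR10} in the compact case too:

\begin{theorem_star}[\ref{fixed}]
Assume (1), and let $T$ be ergodic. For every rational $\eps>0$ and every random $x$,
$$
\lim_{n\to\infty}\frac1n\K_n(x,T,\eps)=R_\mu(T,\eps),
$$
where $R_\mu(T,\eps)$ is the least Shannon entropy per step needed to follow the orbits with precision $\eps$.
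\end{theorem_star}

Almost sure statements of this type are known in rate-distortion theory \cite{YS93}. Here the conclusion holds at each random point.

We then describe what happens when (1) fails. A \emph{copy} of a system is its image under an isomorphism of computable probability spaces. All random points of an ergodic system have the same pair $(\lK,\uK)$, and we determine which pairs occur.

\begin{theorem_star}[\ref{range}]
Let $(X,\mu)$ be atomless and violate (1). Let $S$ be an ergodic endomorphism of an atomless computable probability space, with finite computable entropy $a$. The pairs $(\lK,\uK)$ of the copies of $S$ on $(X,\mu)$ are exactly
$$
(a,a)\qquad\text{and}\qquad(b,\infty),
$$
where $b\in[a,\infty]$ is any number such that $\{q\in\mathbb Q:q<b\}$ is a $\Sigma^0_2$ set.
\end{theorem_star}

For example, give the real line the density proportional to $(2+|t|)^{-1}\log^{-2}(2+|t|)$. For every computable $b\geq0$, the dyadic odometer has a copy on this space whose random orbits all have lower complexity $b$ and infinite upper complexity.

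The restrictions on the pair come from the auxiliary estimates of section \ref{sec_random}. These adapt the counting argument of Katok and Brin-Katok \cite{Kat80,BK83} (see \cite{Riq18} for non-compact spaces) and Ma\~n\'e's use of return times \cite{Man81}. They pass to individual points through the effective ergodic theorem of \cite{BDHMS12,FGMN12}. The positive results are proved in section \ref{sec_finite}, where the non-ergodic case rests on Hochman's upcrossing inequality. The main work is in section \ref{sec_copies}. There we use the divergence of the integral in (1) to build isomorphisms under which a prescribed amount of information is visible along the orbits, although it contributes nothing to the entropy.

As in \cite{GHR10}, endomorphisms are only required to be computable almost everywhere, and the copies that we build need not be continuous everywhere. For non-ergodic $T$ we prove that the two complexities agree, but we do not identify their common value.

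\section{Preliminaries}

\subsection{Computable probability spaces}

We use the framework of \cite{HR09,GHR10}. A \defin{computable metric space} is a complete metric space $(X,d)$ with a dense sequence of \emph{ideal points} $s_i$ whose mutual distances are uniformly computable. An \defin{r.e.\ open set} is an effective union of balls with ideal centers and rational radii. The pair $(X,\mu)$ is a \defin{computable probability space} if the measures of r.e.\ open sets are uniformly lower semi-computable.

A \defin{morphism} is a measure-preserving map which is computable on a constructive $G_\delta$-set of measure one. An \defin{isomorphism} is a morphism that has, almost everywhere, an inverse which is a morphism. If $S$ is an endomorphism of some space and $\psi$ is an isomorphism from that space to $(X,\mu)$, we call $\psi S\psi^{-1}$ a \defin{copy} of $S$ on $(X,\mu)$.

Let $(\Omega,\lambda)$ be the space $\{0,1\}^\N$ with the uniform measure.

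\begin{theorem}[\cite{GHR11}]\label{lebesgue}
Every atomless computable probability space is isomorphic to $(\Omega,\lambda)$.
\end{theorem}

Given an endomorphism $T$, we fix a constructive $G_\delta$-set $D$ of measure one such that $T(D)\subseteq D$ and the iterates of $T$ are uniformly computable on $D$. The terms ``r.e.\ open'' and ``lower semi-computable'' are understood relative to $D$. We write $\Sigma_nf=\sum_{j<n}f\circ T^j$. For a partition $\xi$ we write $\xi^n=\xi\vee\dots\vee T^{-(n-1)}\xi$, and we identify the atom $\xi^n(x)$ with the \emph{$\xi$-name} of $x$ of length $n$.

\subsection{Algorithmic randomness}

A point is \defin{random} if it avoids $\bigcap_kU_k$ whenever the $U_k$ are uniformly r.e.\ open and $\mu(U_k)\leq2^{-k}$. Morphisms preserve randomness. A random point belongs to every r.e.\ open set of measure one, hence to $D$, and every integrable lower semi-computable $f\geq0$ is finite at it \cite{HR09}. We will also use:

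\begin{theorem}[\cite{BDHMS12}; see also \cite{FGMN12}]\label{birkhoff}
Let $T$ be an ergodic endomorphism, $f\geq0$ lower semi-computable and $x$ random. Then $\frac1n\Sigma_nf(x)\to\int f\,d\mu$. In particular, the orbit of $x$ is contained in no r.e.\ open set of measure less than one.
\end{theorem}

\subsection{Orbit complexity}

Logarithms are in base $2$, and $K$ is prefix complexity. A \emph{word} is a finite sequence of natural numbers. As $\sum_w2^{-K(w)}\leq1$, at most $2^t$ words have complexity $\leq t$. For a word $w=(i_0,\dots,i_{n-1})$ and $x\in D$, put
\begin{align*}
B(w,\eps)&=\{y\in D:d(s_{i_j},T^jy)<\eps\text{ for all }j<n\},\\
B_n(x,\eps)&=\{y\in D:d(T^jx,T^jy)<\eps\text{ for all }j<n\}.
\end{align*}
The set $\overline B(w,\eps)$ is defined with $\leq$ in place of $<$. For rational $\eps$, the set $B(w,\eps)$ and the complement of $\overline B(w,\eps)$ are uniformly r.e.\ open.

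\begin{definition}
The \defin{complexity} and the \defin{local information} of an orbit segment are
$$
\K_n(x,\eps)=\min\{K(w):|w|=n,\ x\in B(w,\eps)\},\qquad I_n(x,\eps)=-\log\mu(B_n(x,\eps)).
$$
We denote by $\lK(x,T,\eps)$ and $\uK(x,T,\eps)$ the lower and upper limits of $\K_n(x,\eps)/n$, and by $\lK(x,T)$ and $\uK(x,T)$ their limits as $\eps\to0$. The lower and upper limits of $I_n(x,\eps)/n$ are $\lI(x,\eps)$ and $\uI(x,\eps)$.
\end{definition}

We write $\K_n(x,T,\eps)$ when $T$ has to be displayed. There is an integer $c_0\geq1$ such that
\begin{equation}\label{subadd}
\K_{n+m}(x,\eps)\leq\K_n(x,\eps)+\K_m(T^nx,\eps)+c_0 .
\end{equation}
Moreover $\K_n(Tx,\eps)\leq\K_{n+1}(x,\eps)+O(1)$. Hence $\lK(\cdot,T,\eps)$ and $\uK(\cdot,T,\eps)$ are $T$-invariant on $D$. When $T$ is ergodic, we denote their almost sure values by $\lk(\eps)$ and $\uk(\eps)$, and the limits of these as $\eps\to0$ by $\lk$ and $\uk$.

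Finally, we recall Brudno's theorem for partitions \cite{Bru83}: if $T$ is ergodic and $\xi$ is a finite Borel partition, then $\limsup_nK(\xi^n(x))/n=h_\mu(T,\xi)$ almost everywhere.

\section{Orbit complexity of random points}\label{sec_random}

In this section $(X,\mu)$ is an arbitrary computable probability space and $T$ is an endomorphism.

\subsection{Orbit complexity vs local information}

We start with a version of the Levin-Schnorr theorem for orbits.

\begin{lemma}\label{local}
Let $\eps>0$ be rational.
\begin{enumerate}
\item There is a constant $c$ such that, for all $y\in D$ and $n\geq1$,
$$
\K_n(y,6\eps)\leq I_n(y,\eps)+2\log(I_n(y,\eps)+2)+2\log n+c.
$$
\item If $x$ is random, then $I_n(x,2\eps)\leq\K_n(x,\eps)+O(1)$.
\item For every rational $q$ there are uniformly r.e.\ open sets $V_n(q,\eps)$ such that
$$
\{y:I_n(y,4\eps)>qn\}\subseteq V_n(q,\eps)\subseteq\{y:I_n(y,2\eps)>qn\}.
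$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Measure the distance between two words of length $n$ by the largest distance between corresponding ideal points. Given $n$ and $k$, enumerate the words $w$ of length $n$ with $\mu(B(w,2\eps))>2^{-k}$. When a word appears, approximate its distances to the words already selected until one of two facts is certified: all are $>4\eps$, or one is $<5\eps$. Select the word in the first case and discard it in the second.

The sets $B(w,2\eps)$ of the selected words are disjoint, so there are fewer than $2^k$ of them. Each selected word thus has complexity at most $k+K(k)+K(n)+O(1)$.

Suppose $I_n(y,\eps)$ is finite, and take $k=\lfloor I_n(y,\eps)\rfloor+1$ and $w$ with $y\in B(w,\eps)$. As $B_n(y,\eps)\subseteq B(w,2\eps)$, the word $w$ is enumerated. Some selected $w'$ is then within $5\eps$ of $w$, and $y\in B(w',6\eps)$.

(2) The function
$$
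t=\sum_w\frac{2^{-K(w)}}{\mu(\overline B(w,\eps))}\,\mathbf 1_{B(w,\eps)}
$$
is lower semi-computable and has integral at most $1$, so $t(x)<\infty$. If $w$ realizes $\K_n(x,\eps)$, then $\overline B(w,\eps)\subseteq B_n(x,2\eps)$. Therefore $2^{-K(w)}\leq t(x)\mu(B_n(x,2\eps))$.

(3) Take the union of the $B(w,\eps)$ with $|w|=n$ and $\mu(\overline B(w,3\eps))<2^{-qn}$. The inclusions follow from $B_n(y,2\eps)\subseteq\overline B(w,3\eps)\subseteq B_n(y,4\eps)$, valid for $y\in B(w,\eps)$.
\end{proof}

In particular, for random $x$,
\begin{equation}\label{compare}
\uK(x,T,6\eps)\leq\uI(x,\eps),\qquad\uI(x,2\eps)\leq\uK(x,T,\eps),
\end{equation}
and the same holds for the lower limits.

\subsection{From almost every point to every random point}

\begin{proposition}\label{agree}
Let $T$ be ergodic and $x$ random. Then $\lK(x,T,\eps)=\lk(\eps)$ for every rational $\eps>0$. Moreover $\lK(x,T)=\lk$ and $\uK(x,T)=\uk$.
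\end{proposition}

\begin{proof}
For rational $q$, the set
\begin{equation}\label{lowset}
U(N,q,\eps)=\{y:\K_n(y,\eps)<qn\text{ for some }n\geq N\}
\end{equation}
is r.e.\ open. If $q>\lk(\eps)$, it has measure one for every $N$, so it contains $x$, and $\lK(x,T,\eps)\leq q$. If $q<\lk(\eps)$, its measure is less than one for some $N$. By theorem \ref{birkhoff} some $T^mx$ avoids it, and by invariance $\lK(x,T,\eps)\geq q$.

For the upper complexity we use the sets $W_N=\bigcup_{n\geq N}V_n(q,\eps)$ together with (\ref{compare}). If $q<\uk$, choose $\eps$ with $\uk(24\eps)>q$. Then $\uI(\cdot,4\eps)>q$ almost everywhere, so every $W_N$ has measure one and contains $x$. Hence $\uK(x,T,\eps)\geq\uI(x,2\eps)\geq q$.

If $q>\uk$, then for any $\eps$ we have $\uI(\cdot,2\eps)<q$ almost everywhere, so $\mu(W_N)<1$ for some $N$. Some $T^mx$ avoids $W_N$, and
$$
\uK(x,T,24\eps)=\uK(T^mx,T,24\eps)\leq\uI(T^mx,4\eps)\leq q.\qedhere
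$$
\end{proof}

\subsection{Orbit complexity vs entropy}

Here $T$ is ergodic. The lower bound is stated with an extra term $c(n)$, which will account in section \ref{sec_copies} for information that no fixed partition sees.

\begin{lemma}\label{lower}
Let $\xi$ be a finite Borel partition, $\eps_0,\delta>0$, and $c(n)$ real numbers. Suppose that almost every point belongs to all but finitely many of the Borel sets $E_n$, and that for all large $n$
\begin{equation}\label{hyp}
\mu(E_n\cap C\cap B(w,\eps_0))\leq2^{-c(n)n}\mu(C)
\end{equation}
for every $C\in\xi^n$ and every word $w$ of length $n$. Then there is $\eps>0$ such that, for almost every $y$ and all large $n$,
$$
\K_n(y,\eps)>(h_\mu(T,\xi)+c(n)-\delta)n .
$$
In particular $\lk\geq h_\mu(T)$.
\end{lemma}

\begin{proof}
Put $h=h_\mu(T,\xi)$. Choose $\gamma>0$ so small that, for all $n$, at most $2^{\delta n/3}$ names of length $n$ differ from a given one in at most $\gamma n$ places. Choose a compact subset $F_i$ of each atom of $\xi$, with $\mu(\bigcup F_i)>1-\gamma$. Take $\eps\leq\eps_0$ such that a ball of radius $\eps$ meets at most one $F_i$.

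Let $E_n'$ be the set of $y\in E_n$ such that $\mu(\xi^n(y))\leq2^{-(h-\delta/3)n}$ and $T^jy\notin\bigcup F_i$ for at most $\gamma n$ indices $j<n$. By the theorems of Shannon-McMillan-Breiman and Birkhoff, almost every point lies in all but finitely many $E_n'$.

The names of the points of $E_n'\cap B(w,\eps)$ differ in at most $\gamma n$ places from a name that depends only on $w$. So this set meets at most $2^{\delta n/3}$ atoms of $\xi^n$, and by (\ref{hyp}) its measure is at most $2^{-(h+c(n)-2\delta/3)n}$. Summing over the words of complexity at most $(h+c(n)-\delta)n$ gives at most $2^{-\delta n/3}$, and the Borel-Cantelli lemma applies.

For the last assertion take $E_n=X$ and $c(n)=0$.
\end{proof}

\begin{lemma}\label{upper}
If $\uk(\eps)<\infty$, then $\uk(\eps)\leq h_\mu(T)$.
\end{lemma}

\begin{proof}
For some $M$, the set $A=\{y:\K_n(y,\eps)\leq Mn\text{ for all }n\geq1\}$ has positive measure. Let $\tau$ be the first return time to $A$, which is integrable on $A$ by Kac's lemma. For $y\in A$, let $w(y)$ be the first word of length $\tau(y)$ with $y\in B(w(y),\eps)$ and $K(w(y))\leq M\tau(y)$. Fix $L$ and put $A'=A\cap\{\tau>L\}$. On $A\setminus A'$ the function $w$ takes finitely many values. Its level sets, together with $A'$ and $X\setminus A$, form a finite partition $\xi$.

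Let $y\in A$. Concatenate the words $w(T^jy)$ over the times $j<n$ with $T^jy\in A$, and cut the result at length $n$. This gives a word $v$ with $y\in B(v,\eps)$. It can be computed from $\xi^n(y)$ and from shortest programs for the $w(T^jy)$ with $T^jy\in A'$. Thus
$$
\K_n(y,\eps)\leq K(\xi^n(y))+M\,\Sigma_n(\tau\mathbf 1_{A'})(y)+O(1).
$$
The theorems of Brudno and Birkhoff give $\uk(\eps)\leq h_\mu(T)+M\int_{A'}\tau\,d\mu$. Let $L\to\infty$.
\end{proof}

\section{Spaces of finite \texorpdfstring{$\eps$}{epsilon}-entropy}\label{sec_finite}

\subsection{Entropy at a given precision}

\begin{definition}
Let $H_n(\eps)$ be the infimum of the entropies $H_\mu(\eta)$ of the countable Borel partitions $\eta$ of $D$ in which every atom is contained in some $B(w,\eps)$ with $|w|=n$. The space has \defin{finite $\boldsymbol\eps$-entropy} if $H_1(\eps)<\infty$ for all $\eps>0$. In that case the sequence $H_n(\eps)$ is finite and subadditive, and we put
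$$
R_\mu(T,\eps)=\lim_n\frac1nH_n(\eps).
$$
\end{definition}

Partition $D$ according to the first word that realizes $\K_n(\cdot,\eps)$. As $\sum2^{-K(w)}\leq1$, Gibbs' inequality gives
\begin{equation}\label{gibbs}
H_n(\eps)\leq\int\K_n(y,\eps)\,d\mu(y).
\end{equation}

\begin{lemma}\label{finite}
The following are equivalent:
\begin{enumerate}
\item the space has finite $\eps$-entropy,
\item $-\log\mu(B(\cdot,\eps))$ is integrable for every $\eps>0$,
\item for every $\eps>0$, $\K_1(\cdot,\eps)$ is dominated by an integrable lower semi-computable function.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta$ is admissible for $H_1(\eps)$, then $\eta(y)\subseteq B(y,2\eps)$. So (1) implies (2).

Assume (2) and let $\eps$ be rational. By lemma \ref{local}, $\K_1(y,\eps)\leq-2\log\mu(\overline B(y,\eps/12))+O(1)$, and the right-hand side is integrable. It is lower semi-computable: indeed $\mu(\overline B(y,\rho))<q$ holds exactly when $\mu(\overline B(s,\rho+\delta))<q$ for some ideal point $s$ and some rational $\delta>d(y,s)$.

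Finally, (3) implies (1) by (\ref{gibbs}).
\end{proof}

A compact space has finite $\eps$-entropy. So has $\R^d$ with a measure of finite logarithmic moment, because there $\K_1(y,\eps)=O(\log(2+|y|))$.

\subsection{Orbit complexity at a given precision}

\begin{theorem}\label{fixed}
Let $T$ be an ergodic endomorphism of a computable probability space of finite $\eps$-entropy, and let $x$ be random. For every rational $\eps>0$,
$$
\lim_n\frac1n\K_n(x,T,\eps)=R_\mu(T,\eps).
$$
Moreover $\lK(x,T)=\uK(x,T)=h_\mu(T)$.
\end{theorem}

\begin{proof}
By (\ref{subadd}) and lemma \ref{finite}, Kingman's subadditive ergodic theorem applies to $\K_n(\cdot,\eps)+c_0$. With (\ref{gibbs}) it gives $\lk(\eps)\geq R_\mu(T,\eps)$. By proposition \ref{agree}, $\lK(x,T,\eps)\geq R_\mu(T,\eps)$.

For the upper bound, let $g\geq\K_1(\cdot,\eps)$ be integrable and lower semi-computable. Fix $m$ and a partition $\eta$ of finite entropy which is admissible for $H_m(\eps)$. After merging atoms, we may index them by distinct words of length $m$, with $C_w\subseteq B(w,\eps)$. For the atoms of positive measure put $\ell(w)=\lceil-\log\mu(C_w)\rceil$. Given a finite set $W$ of these words and a rational $\rho<\eps$, define
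$$
F(y)=\min\Big(\Sigma_mg(y),\ \min\{\ell(w):w\in W,\ y\in\overline B(w,\rho)\}\Big).
$$
This function is lower semi-computable. As $W$ grows and $\rho$ increases to $\eps$, it decreases to a limit which is at most $\ell(w)$ on $C_w$. By dominated convergence we can fix $W$ and $\rho$ with $\int F\,d\mu\leq H_\mu(\eta)+2$.

By Kraft's inequality, $W$ has a prefix code with lengths $\ell(w)$. For each $y\in D$, some word $v$ of length $m$ with $y\in B(v,\eps)$ can then be described in at most $F(y)+1$ bits. We use one flag bit, followed either by a codeword or by $m$ shortest programs for single ideal points. For each $p<m$, cutting the orbit into blocks that start at the times $j\equiv p\pmod m$ gives
$$
\K_n(x,\eps)\leq\sum_{j<n,\ j\equiv p}(F(T^jx)+1)+O(\log n).
$$
Average over $p$ and apply theorem \ref{birkhoff}. We get $\uK(x,T,\eps)\leq(H_\mu(\eta)+3)/m$, and therefore $\uK(x,T,\eps)\leq R_\mu(T,\eps)$.

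If $\eta$ has finite entropy and is admissible for $H_1(\eps)$, then $\eta^n$ is admissible for $H_n(\eps)$. So $R_\mu(T,\eps)\leq h_\mu(T,\eta)\leq h_\mu(T)$, and $\uK(x,T)\leq h_\mu(T)$. The inequality $\lK(x,T)\geq h_\mu(T)$ follows from lemma \ref{lower} and proposition \ref{agree}.
\end{proof}

\subsection{Non-ergodic systems}

A sequence $(z_n)$ has $k$ \emph{upcrossings} of $[s,t]$ if there are $i_1<j_1<\dots<i_k<j_k$ with $z_{i_l}<s$ and $z_{j_l}>t$ for all $l$. Two inequalities will be used, both valid for any probability-preserving map.
\begin{itemize}
\item (Bishop \cite{Bis66,Bis67}) If $g\geq0$ and $0\leq s<t$, the expected number of upcrossings of $[s,t]$ by $\Sigma_ng/n$ is at most $\int g\,d\mu/(t-s)$.
\item (Hochman \cite[Theorem 1.2]{Hoc09}) If $f_{n+m}\leq f_n+f_m\circ T^n$ and $f_1\leq1$, the probability that $f_n/n$ has $k$ upcrossings of $[s,t]$ is at most $c\rho^k$. The constants $c$ and $\rho<1$ can be computed from $s$ and $t$.
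\end{itemize}
We need a version for unbounded $f_1$. Inequalities of this kind are due to Krawczak \cite{Kra85}; we derive the form that we use.

\begin{lemma}\label{crossing}
Let $f_n\geq0$ satisfy $f_{n+m}\leq f_n+f_m\circ T^n$. Assume that $f_1$ has positive integer values and $\int f_1\,d\mu\leq G$. Given rationals $G$, $s<t$ and $\gamma>0$, one can compute $k$ such that $f_n/n$ has $k$ upcrossings of $[s,t]$ with probability less than $\gamma$.
\end{lemma}

\begin{proof}
Put $g=f_1$, $a_n=\Sigma_ng/n$ and $b_n=f_n/\Sigma_ng\in[0,1]$.

Consider the tower $\{(y,i):0\leq i<g(y)\}$, whose map climbs each column and sends its top to $(Ty,0)$. An orbit segment of length $N$ in the tower consists of complete columns, over some points $y,\dots,T^{n-1}y$, and of at most two incomplete ones. Let $\hat f_N$ be $f_n(y)$ plus the number of points of the segment in incomplete columns, with $f_0=0$. Joining two segments completes at most one column, whose points had contributed exactly the value of $f_1$ at its base. So $\hat f$ is subadditive, and $\hat f_1\leq1$. At the point $(y,0)$, the sequence $b_n(y)$ is a subsequence of $\hat f_N/N$. The base has normalized measure at least $1/G$. Hence $b_n$ satisfies Hochman's inequality with the constant $Gc$.

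By the maximal inequality, $\sup_na_n\leq M:=2G/\gamma$ outside a set of measure $\gamma/2$. Where this bound holds,
$$
\frac{f_j}j-\frac{f_i}i\leq(a_j-a_i)^++M(b_j-b_i)^+.
$$
So during each upcrossing of $[s,t]$, either $a_n$ gains more than $(t-s)/2$ or $b_n$ gains more than $(t-s)/2M$. In both cases one of the two sequences upcrosses an interval from a finite list, which can be computed from $s,t,M$. The pigeonhole principle and the two inequalities above give $k$.
\end{proof}

\begin{theorem}\label{nonergodic}
Let $T$ be any endomorphism of a computable probability space of finite $\eps$-entropy. Then $\lK(x,T)=\uK(x,T)$ for every random $x$.
\end{theorem}

\begin{proof}
By (\ref{compare}) it is enough to prove $\uI(x,4\eps)\leq\lK(x,T,\eps)$ for rational $\eps$. Suppose that there are rationals with
$$
\lK(x,T,\eps)<s<t<q<\uI(x,4\eps).
$$
Put $f_n=\K_n(\cdot,\eps)+c_0$. Say that $n$ is \emph{low} for $y$ if $f_n(y)<sn$, and \emph{high} for $y$ if $y\in V_n(q,\eps)$. Let $A_k$ be the set of $y$ having times $k\leq i_1<j_1<\dots<i_k<j_k$ which are alternately low and high. The sets $A_k$ are uniformly r.e.\ open, and they all contain $x$.

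Suppose that $n$ is high for $y$ and $f_n(y)\leq tn$. Then $y\in B(w,\eps)$ for a word $w$ of length $n$ with $K(w)\leq tn$. As $B(w,\eps)\subseteq B_n(y,2\eps)$, this set has measure less than $2^{-qn}$. Such points $y$ therefore form a set of measure at most $2^{(t-q)n}$.

At a point of $A_k$ which avoids these sets for all $n\geq k$, the sequence $f_n/n$ has $k$ upcrossings of $[s,t]$. By lemmas \ref{finite} and \ref{crossing}, $\mu(A_k)\to0$ at a computable rate. This contradicts the randomness of $x$.
\end{proof}

\section{Copies with prescribed orbit complexity}\label{sec_copies}

In this section $(X,\mu)$ is atomless, and $S$ is an ergodic endomorphism of an atomless computable probability space. We write $a$ for its entropy. By theorem \ref{lebesgue} we may assume that $S$ acts on $(\Omega,\lambda)$, and we fix an isomorphism $\phi:\Omega\to X$. We will build automorphisms $\Phi$ of $(\Omega,\lambda)$ and study the copies
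$$
T=\psi S\psi^{-1},\qquad\psi=\phi\circ\Phi .
$$
On $\Omega$, names and sums $\Sigma_n$ refer to $S$. Inclusions involving $\psi$ are meant up to null sets.

\subsection{Matchings and labelings}

A \defin{matching} consists of two partitions of $\Omega$ into finitely many non-empty clopen sets, the \emph{source} and \emph{target} cells, together with a measure-preserving bijection between them. Corresponding cells are \emph{partners}. A clopen set can be cut into clopen pieces of any prescribed dyadic measures with the right sum. So any splitting of a cell can be reproduced on its partner.

Consider a computable sequence of matchings, each refining the previous one. Suppose that for every $q$, on both sides, the total measure of the cells not contained in a cylinder of length $q$ tends to $0$. The points $y$ whose cells, and the partners of these cells, shrink to points form a constructive $G_\delta$-set of measure one. Let $\Phi(y)$ be the point common to the partners. Then $\Phi$ is computable on this set, and its inverse is obtained by exchanging the two sides. It sends each source cell onto its partner, so it preserves $\lambda$. All our automorphisms will be obtained in this way.

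For each ball $B(s,\delta)$ with ideal center and rational radius, we can enumerate cylinders whose union agrees with $\phi^{-1}B(s,\delta)$ on the domain of $\phi$. A clopen set covered by these cylinders is called \defin{$\boldsymbol\delta$-small} with \emph{center} $s$. This property is semi-decidable, and the $\delta$-small cylinders cover almost all of $\Omega$. We fix a rational $\eps_0>0$ and put $\delta_k=2^{-k}\eps_0$.

\begin{definition}
A \defin{$\boldsymbol k$-subdivision} of length $\ell$ of a finite family of cells is a splitting of each cell $C$ into clopen sets $C_u$, $u\in\{0,1\}^\ell$, of equal measure, with the following property. There is a set of \emph{good} strings, of proportion at least $1-2^{-k-2}$, such that for every $C$ and every good $u$ the set $C_u$ is $\delta_k$-small and lies in a cylinder of length $k$.
\end{definition}

A $k$-subdivision can always be computed. Fill each cell $C$, up to a proportion $2^{-k-3}$, with finitely many disjoint $\delta_k$-small cylinders of length at least $k$. Cut from each of them as many pieces of measure $2^{-\ell}\lambda(C)$ as possible. For large $\ell$ the remainders have proportion at most $2^{-k-3}$.

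On the source side we will split cells by means of labels. The labels can be made almost constant, or almost independent, along orbit segments.

\begin{lemma}\label{labels}
Given a finite clopen partition $P$, integers $\ell,N\geq1$ and a rational $\gamma>0$, one can compute locally constant maps $U,V:\Omega\to\{0,1\}^\ell$, uniformly distributed on each atom of $P$, such that:
\begin{enumerate}
\item $U(y)=U(Sy)=\dots=U(S^{N-1}y)$ outside a set of measure less than $\gamma$,
\item if $\pi$ is the law of $\big(P^N(y),(V(S^jy))_{j<N}\big)$, and $\pi_0$ is the product of the law of $P^N(y)$ and the uniform law, then $\sum|\pi-\pi_0|<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are strict inequalities between computable reals. So an exhaustive search finds $U$ and $V$ provided that they exist.

Changing a map on a set of measure $\eta$ changes its first $N$ values along the orbit on a set of measure at most $N\eta$. A Borel map which is nearly uniform on each atom of $P$ can be changed on a small set into a locally constant, exactly uniform one: approximate it by a locally constant map, then move clopen sets from the values that are too frequent to the others. It is therefore enough to find nearly uniform Borel maps satisfying (1) and (2) with $\gamma/2$.

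(1) Take a cylinder $Z$ with $N\lambda(Z)<\gamma/2$. Let $z(y)$ be the first point of the orbit of $y$ that lies in $Z$. If the first $N$ points of the orbit avoid $Z$, then $z$ is constant along them. For each $C\in P$, the image of $\lambda|_C$ under $z$ is absolutely continuous, and its density can be approximated in $L^1$ by locally constant functions. So for large $m$, the digits of $z(y)$ in positions $m+1,\dots,m+\ell$ are nearly uniform on $C$. Let $U(y)$ be these digits.

(2) Give $V$ independent uniform random values on the cylinders of length $m$. For $C\in P^N$ and a sequence $v$ of $N$ labels, consider the random variable
$$
Y=\lambda\{y\in C:V(S^jy)=v_j\text{ for all }j<N\}.
$$
As $S$ is ergodic and $\lambda$ is atomless, $S$ is aperiodic. So for almost every pair $(y,y')$ the $2N$ points $S^jy,S^jy'$, $j<N$, are distinct, and they lie in distinct cylinders when $m$ is large. By dominated convergence, the mean of $Y$ tends to $2^{-\ell N}\lambda(C)$ and its second moment tends to the square of this number. Thus $Y\to2^{-\ell N}\lambda(C)$ in probability. There are finitely many pairs $(C,v)$, so a suitable $V$ exists.
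\end{proof}

\subsection{Copies of minimal complexity}

\begin{theorem}\label{tame}
The system $S$ has a copy on $(X,\mu)$ with $\lk=\uk=a$.
\end{theorem}

\begin{proof}
We construct maps $U_k:\Omega\to\{0,1\}^{\ell_k}$. After stage $k$, the source cell of $y$ will be determined by its digits $y_1,\dots,y_k$ and by $U_1(y),\dots,U_k(y)$. The idea is to choose the duration of $U_k$ only after $\ell_{k+1}$ is known.

Stage $k$ starts with a matching and a $k$-subdivision $(C_u)$ of its target cells, of length $\ell_k$. The first matching is trivial, and $n_0=1$. If $C'$ is the partner of $C$, split each $C_u$ into clopen sets $C_{u,e}$, $e\in\{0,1\}$, of measures $2^{-\ell_k}\lambda(C'\cap\{y_k=e\})$. The non-empty ones are the new target cells. Compute a $(k+1)$-subdivision of them, of length $\ell_{k+1}$, and take
$$
n_k>n_{k-1},\qquad n_k\geq\ell_1+\dots+\ell_{k+1}.
$$
By lemma \ref{labels}, choose $U_k$ uniform on each set $C'\cap\{y_k=e\}$, and constant along the first $n_k$ points of the orbit outside a set of measure $2^{-k}/(\ell_k+k)$. Match $C'\cap\{y_k=e,\ U_k=u\}$ with $C_{u,e}$. These matchings define an automorphism $\Phi$.

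Fix $j$, and let $k(y)$ be the least $k\geq j$ such that $U_k(y)$ is good. An ideal point within $\delta_j$ of $\psi(y)$ can be computed from the $y_i$ and the $U_i(y)$ with $i\leq k(y)$. The function $k(\cdot)$ is integrable, and so is
$$
F(y)=\sum_i(\ell_i+i)\,\mathbf 1\{U_i(Sy)\neq U_i(y)\}.
$$
By the Borel-Cantelli lemma, for almost every $y$ and all large $k$, the label $U_k$ is constant and good along the first $n_k$ points of the orbit of $y$.

For such $y$ and large $n$, take $k$ with $n_{k-1}\leq n<n_k$. Then $k(S^ty)\leq k$ for all $t<n$. To follow the orbit of $\psi(y)$ for $n$ steps with precision $\delta_j$, it suffices to give:
\begin{itemize}
\item the number $n$ and the labels $U_1(y),\dots,U_k(y)$, whose total length is at most $n_{k-1}\leq n$,
\item for each $t<n$, the first $k(S^ty)$ digits of $S^ty$, and the indices $i\leq k$ for which $U_i(S^{t+1}y)\neq U_i(S^ty)$ together with the new values.
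\end{itemize}
The second item costs $O(1+k(S^ty)+F(S^ty))$ bits at time $t$. By Birkhoff's theorem, $\uk(\delta_j)<\infty$. As $j$ is arbitrary, lemmas \ref{lower} and \ref{upper} give $\lk=\uk=a$.
\end{proof}

\subsection{Fans}

From now until the end of the section, $(X,\mu)$ does not have finite $\eps$-entropy. By lemma \ref{finite} we can choose $\eps_0$ so that
$$
f(\omega)=-\log\mu(B(\phi(\omega),8\eps_0))
$$
is not integrable. This function is finite almost everywhere.

We want configurations that carry the same amount of information at precision $\eps_0$ as at a much finer precision. An arbitrary partition of large entropy will not do, because its atoms need not be far from one another.

\begin{definition}
Let $\delta\leq\eps_0$. A \defin{$\boldsymbol\delta$-fan} of \emph{order} $r\geq1$ is a family of $2^r$ disjoint clopen sets of the same positive measure, its \emph{blades}, which are $\delta$-small with centers at mutual distances greater than $4\eps_0$. Its \emph{weight} is $r$ times the measure of the union of the blades.
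\end{definition}

A ball of radius $\eps_0$ meets at most one of the balls of radius $\delta$ around the centers of a fan.

\begin{lemma}\label{fans}
Let $C$ be clopen with $\int_Cf\,d\lambda=\infty$. For all $c\geq0$, $\gamma>0$ and rational $\delta\leq\eps_0$, the set $C$ contains finitely many disjoint $\delta$-fans whose total weight is within $\gamma$ of $c$.
\end{lemma}

\begin{proof}
We first allow \emph{Borel fans}, whose blades are Borel subsets of $\delta$-small cylinders. For $j\geq0$ put
$$
G_j=\{\omega\in C:2^{j+1}\leq f(\omega)<2^{j+2}\},\qquad r=2^j,\qquad N=2^r.
$$
For $\omega\in G_j$, the ball $B(\phi(\omega),8\eps_0)$ has measure at most $N^{-2}$.

We claim that every Borel set $A\subseteq G_j$ with $\lambda(A)>1/N$ contains a Borel fan of order $r$. Almost every point of $A$ lies in the domain of $\phi$ and in a $\delta$-small cylinder that meets $A$ in positive measure. Choose $N$ such points successively, with images under $\phi$ at mutual distances at least $8\eps_0$. This is possible because each choice excludes a set of measure at most $N^{-2}$. The centers of the corresponding cylinders are more than $8\eps_0-2\delta>4\eps_0$ apart, so the cylinders are disjoint. Subsets of equal positive measure of their intersections with $A$ form a Borel fan.

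A maximal disjoint family of Borel fans of order $2^j$ in $G_j$ is countable. By the claim, it covers $G_j$ up to measure $2^{-2^j}$. The total weight of these families is at least
$$
\sum_j2^j\big(\lambda(G_j)-2^{-2^j}\big)=\infty .
$$
So finitely many of the fans have total weight greater than $c+1$. Approximate each of their blades by a clopen subset of $C$ and of its small cylinder, and remove the overlaps. Then shrink the blades of each fan to a common positive dyadic measure. If the approximation was close enough, these measures can be chosen so that the total weight is within $\gamma$ of $c$.
\end{proof}

\subsection{Copies of large complexity}

\begin{theorem}\label{wild}
Suppose that $(X,\mu)$ does not have finite $\eps$-entropy.
\begin{enumerate}
\item The system $S$ has a copy on $(X,\mu)$ with $\lk=\uk=\infty$.
\item If $a$ is finite and computable, and $(c_k)_{k\geq1}$ is a computable sequence of non-negative rationals, then $S$ has a copy on $(X,\mu)$ with $\lk=a+\liminf_kc_k$ and $\uk=\infty$.
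\end{enumerate}
\end{theorem}

In case (1) we put $c_k=k$. In case (2) we interleave the sequence with $1,2,3,\dots$, so that $\limsup c_k=\infty$ and the lower limit is unchanged.

The fans of stage $k$ will be visited in an apparently independent way over a window of times $[m_k,m_{k+1})$, and will add $c_k$ bits per step there. The rest of the space is refined by labels so slow that, at some time $n_k$, they have added almost nothing.

\begin{proof}[The construction]\renewcommand{\qedsymbol}{}
At the beginning of stage $k\geq1$ we have a matching and the following data.
\begin{itemize}
\item A finite family $\F_k$ of $\delta_k$-fans, whose total weight differs from $c_k$ by less than $1/k$. The union of each fan is a target cell. These cells and their partners are \emph{reserved}, and the other cells are \emph{free}.
\item The function $g_k$, equal to the order of the fan on each reserved source cell and to $0$ elsewhere. Its integral is the total weight.
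\item An integer $m_k$ such that
\begin{equation}\label{speed}
\lambda\{y:\Sigma_ng_k(y)<(c_k-2/k)n\text{ for some }n\geq m_k\}\leq2^{-k}.
\end{equation}
\end{itemize}
The data for $k=1$ come from applying Step 3 to the trivial matching.

\smallskip\noindent\textbf{Step 1.} Split the free source cells according to the first $k$ digits, and split their partners accordingly. Call the source partition $P_k$.

\smallskip\noindent\textbf{Step 2.} Compute a $k$-subdivision $(C_u)$ of the free target cells, of length $\ell$. In case (1) put $n_k=1$. In case (2) search for $n=n_k\geq k(\ell+3)$ such that the set $W_k$ of points $y$ with
\begin{equation}\label{typical}
\lambda(P_k^n(y))>2^{-(a+1/k)n},\qquad\Sigma_ng_k(y)<(c_k+2/k)n
\end{equation}
has measure greater than $7/8$. Such an $n$ exists by the theorems of Shannon-McMillan-Breiman and Birkhoff. The condition is semi-decidable because $a$ is computable.

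By lemma \ref{labels}, choose $U$ with values in $\{0,1\}^\ell$, uniform on each atom of $P_k$, and constant along the first $n_k$ points of the orbit outside a set of measure $1/8$. For each free target cell $C$ with partner $C'$, match $C'\cap\{U=u\}$ with $C_u$.

\smallskip\noindent\textbf{Step 3.} The function $f$ is bounded almost everywhere on each blade, since a blade has positive measure and its image under $\phi$ has diameter less than $8\eps_0$. So $f$ has infinite integral on some free target cell. By lemma \ref{fans}, an exhaustive search finds a family $\F_{k+1}$ of disjoint $\delta_{k+1}$-fans of the required total weight, each inside a free target cell. Make the union of each new fan a cell, and split the partners accordingly. This defines $g_{k+1}$. Call the source partition $Q_k$.

Now compute $m_{k+1}>m_k$ satisfying (\ref{speed}), as in \cite{AGT10}. Write $g=g_{k+1}$, $\bar g=\int g\,d\lambda$ and $\theta=1/(2k+2)$. Search for $p$ with $\int|\frac1p\Sigma_pg-\bar g|\,d\lambda<2^{-k-1}\theta$. By the maximal inequality, all the ergodic averages of $\frac1p\Sigma_pg$ are within $\theta$ of $\bar g$, outside a set of measure $2^{-k-1}$. The $n$-th of them differs from $\frac1n\Sigma_ng$ by at most $p\max g/n$. So any $m_{k+1}\geq p\max g/\theta$ will do.

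\smallskip\noindent\textbf{Step 4.} Let $L$ be the largest order in $\F_k$. By lemma \ref{labels}(2), with $P=Q_k$, $N=m_{k+1}$ and $\gamma=2^{-k}$, choose $V$ with values in $\{0,1\}^L$. For each fan of $\F_k$, of order $r$, split its source cell according to the first $r$ bits of $V$, and match the $2^r$ pieces with the blades. These cells become free, and those of $\F_{k+1}$ become reserved.

\smallskip
No point is reserved at two consecutive stages. So after stage $k+1$, every source cell lies in a cylinder of length $k$, and so does every target cell outside a set of measure $2^{-k}$. The matchings therefore define an automorphism $\Phi$ and a copy $T$.
\end{proof}

\begin{proof}[Proof of $\lk\geq a+\liminf c_k$ and $\uk=\infty$]
Let $\pi$ and $\pi_0$ be the laws of lemma \ref{labels} in Step 4 of stage $k$. Let $Z_k$ be the set of points $y$ whose pair (name, sequence of labels) satisfies $\pi\leq2\pi_0$. Its complement has measure at most $2\sum|\pi-\pi_0|<2^{1-k}$. For $m_k\leq n<m_{k+1}$ put
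$$
E_n=\{y\in Z_k:\Sigma_ng_k(y)\geq(c_k-2/k)n\}.
$$
By (\ref{speed}) and the Borel-Cantelli lemma, almost every point lies in all but finitely many $E_n$.

Fix such an $n$, a word $w$ of length $n$, and an atom $C$ of $Q_k^n$ that meets $E_n$. The atom determines the times $j<n$ at which the orbit visits the source cell of a fan of $\F_k$, and which fan it is. At each of these times, at most one blade is compatible with $\psi(y)\in B(w,\eps_0)$. So this condition prescribes the first $g_k(S^jy)$ bits of $V(S^jy)$ for every $j<n$, which makes at least $(c_k-2/k)n$ bits in all. Under $\pi_0$ these bits are uniform and independent of the name. Since $\pi\leq2\pi_0$ on $Z_k$,
$$
\lambda\big(E_n\cap C\cap\psi^{-1}B(w,\eps_0)\big)\leq2\cdot2^{-(c_k-2/k)n}\lambda(C).
$$

Let $\xi$ be the partition of $\Omega$ into cylinders of length $q$. For $k>q$ it is refined by $Q_k$, so by summation the same inequality holds for the atoms of $\xi^n$. Lemma \ref{lower} now applies to $\psi(\xi)$ and $\psi(E_n)$, with $c(n)=c_k-2/k-1/n$ for $m_k\leq n<m_{k+1}$. It gives
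$$
\lk\geq h_\lambda(S,\xi)+\liminf_kc_k,\qquad\uk\geq\limsup_kc_k=\infty.
$$
As $q\to\infty$, $h_\lambda(S,\xi)$ tends to $a$. This also completes case (1).
\end{proof}

\begin{proof}[Proof of $\lk\leq a+\liminf c_k$ in case (2)]
Consider Step 2 of stage $k$, and write $n=n_k$. Let $W_k'$ be the set of $y\in W_k$ such that $U$ is constant and good along the first $n$ points of the orbit. Then $\lambda(W_k')\geq5/8$.

Divide $W_k'$ into classes according to three data: the name $P_k^n(y)$, the label $U(y)$, and the blade containing $\Phi(S^jy)$ for each $j<n$ such that $S^jy$ is in a cell reserved at stage $k$. By (\ref{typical}) and $\ell\leq n/k$, the number of classes is at most
$$
2^{(a+1/k)n}\cdot2^\ell\cdot2^{(c_k+2/k)n}\leq2^{(a+c_k+4/k)n}.
$$
If $y$ and $y'$ are in the same class, then for each $j<n$ the points $\Phi(S^jy)$ and $\Phi(S^jy')$ lie in the same $\delta_k$-small set, either a blade or a good $C_u$. So $\psi$ maps the class of $y$ into $B_n(\psi(y),2\delta_k)$.

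The classes of measure less than $2^{-(a+c_k+5/k)n}$ have total measure at most $2^{-n/k}\leq1/8$. Hence, on a set of measure at least $1/2$,
$$
I_{n_k}(x,2\delta_k)\leq(a+c_k+5/k)n_k .
$$
Let $k$ run through a subsequence along which $c_k$ tends to its lower limit. The points $x$ satisfying this inequality infinitely often along the subsequence form a set of measure at least $1/2$. As $\delta_k\to0$ and $n_k\to\infty$, they satisfy $\lI(x,\eps)\leq a+\liminf c_k$ for every $\eps>0$. We conclude by (\ref{compare}).
\end{proof}

\section{The exact condition and the range of values}

\subsection{The spaces on which complexity equals entropy}

\begin{theorem}\label{main}
For an atomless computable probability space $(X,\mu)$, the following are equivalent:
\begin{enumerate}
\item $\int-\log\mu(B(x,\eps))\,d\mu(x)<\infty$ for every $\eps>0$,
\item $\uK(x,T)=h_\mu(T)$ for every ergodic endomorphism $T$ and every random $x$,
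\item $\lK(x,T)=\uK(x,T)$ for every endomorphism $T$ and every random $x$.
\end{enumerate}
The implications from (1) to (2) and (3) also hold when $\mu$ has atoms.
\end{theorem}

\begin{proof}
By lemma \ref{finite}, (1) means that the space has finite $\eps$-entropy. It implies (2) by theorem \ref{fixed}, and (3) by theorem \ref{nonergodic}.

If (1) fails, apply theorem \ref{wild}(2) to the dyadic odometer, with $c_k=0$. We get an ergodic $T$ with $h_\mu(T)=\lk=0$ and $\uk=\infty$. By proposition \ref{agree}, both (2) and (3) fail at every random point.
\end{proof}

\subsection{The other spaces}

\begin{theorem}\label{range}
Let $(X,\mu)$ be an atomless computable probability space which does not have finite $\eps$-entropy. Let $S$ be an ergodic endomorphism of an atomless computable probability space, with finite computable entropy $a$. As $T$ ranges over the copies of $S$ on $(X,\mu)$ and $x$ over the random points, the pair $(\lK(x,T),\uK(x,T))$ takes exactly the following values:
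\begin{itemize}
\item $(a,a)$,
\item $(b,\infty)$, where $a\leq b\leq\infty$ and $\{q\in\mathbb Q:q<b\}$ is $\Sigma^0_2$.
\end{itemize}
\end{theorem}

\begin{proof}
By proposition \ref{agree} the pair is $(\lk,\uk)$. Lemmas \ref{lower} and \ref{upper} show that $\lk\geq a$, and that the pair is $(a,a)$ when $\uk$ is finite. With the notation (\ref{lowset}), $q<\lk$ holds exactly when there are $N$ and rationals $\eps>0$, $q'>q$ such that $\mu(U(N,q',\eps))\leq1/2$. This measure is lower semi-computable, so the condition is $\Sigma^0_2$. No other value can therefore occur.

The value $(a,a)$ is attained by theorem \ref{tame}, and $(\infty,\infty)$ by theorem \ref{wild}(1). Let $b\geq a$ be finite with a $\Sigma^0_2$ left cut. Then $b-a$ has a $\Sigma^0_2$ left cut too. The reals with this property are the lower limits of computable sequences of rationals \cite{ZW01}, and here we may replace the negative terms by $0$. Theorem \ref{wild}(2) then gives a copy with the pair $(b,\infty)$.
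\end{proof}

\end{document}
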